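\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\begin{document}

\def\bb{\bar b}
\def\bz{\bar\zeta}
\def\ep{\epsilon}
\def\al{\alpha}
\def\p{\partial}
\def\sb{s_\beta}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\Re{{\rm Re}}
\def\Im{{\rm Im}}

\begin{center}
{\Large\bf Complete One-Loop Correction to the Single Spin Asymmetry in the Lepton Angular Distribution of Drell-Yan Processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\begin{abstract}
We calculate the complete ${\mathcal O}(\al_s)$ correction to the single transverse-spin asymmetry in the Collins-Soper lepton angular distribution, with the transverse momentum of the lepton pair integrated out. At this order only the channel with an antiquark distribution and a chirality-even quark-gluon correlation was known. We add the channels with a gluon from the unpolarized hadron, with three-gluon correlations, and with the transversity distribution. We also keep the dependence on the rapidity of the pair. All contributions are built from three light-front wave functions. Their divergences reproduce the known evolution equations, and the finite coefficient functions are obtained in closed form.
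\end{abstract}
\vskip 1cm

A Single Spin Asymmetry (SSA) measures the interference of amplitudes which differ in phase and in the helicity of a polarized hadron. In a hard process it is described by matrix elements of twist-3 operators \cite{ET,QS}. These contain correlations between partons which ordinary parton distributions do not show. To extract them with controlled errors one needs the QCD corrections in all partonic channels. In this work we derive these corrections for the SSA in the lepton angular distribution of Drell-Yan processes.

The process is
\begin{equation}
h_A(P_A,\vec s_\perp)+h_B(P_B)\to\gamma^*(q)+X\to\ell^-+\ell^++X,
\end{equation}
with $Q^2=q^2$ and $S=(P_A+P_B)^2$. The hadron $h_A$ moves along the $z$-axis and is polarized along the $x$-axis, while $h_B$ is unpolarized. The direction $\Omega=(\theta,\phi)$ of $\ell^-$ is measured in the Collins-Soper frame \cite{CS}, and $\vec q_\perp$ is integrated over. We write $d\Delta\sigma=[d\sigma(\vec s_\perp)-d\sigma(-\vec s_\perp)]/2$. The asymmetry $A_N$ is its ratio to the spin-averaged cross-section. Parity and rotations about the beam axis allow only the structure $\sin2\theta\sin\phi$. For one flavor the leading order is
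\begin{equation}
A_N=-\frac{\sin2\theta\sin\phi}{2Q(1+\cos^2\theta)}\,
\frac{\int dxdy\,[T_F(x,x)\bar q(y)+h_1(x)E(y,y)]\,\delta(xyS-Q^2)}
{\int dxdy\,q(x)\bar q(y)\,\delta(xyS-Q^2)} .
\label{LO}
\end{equation}
Here $h_1$ is the transversity distribution, and $T_F$ and $E$ are twist-3 matrix elements described below. Early studies found other results for this asymmetry \cite{Early}. Eq.(\ref{LO}) was derived in \cite{ZM}. Its first term was obtained with multi-parton states by Ma and Zhang \cite{MZ1}, who later confirmed both terms \cite{MZ2}.

One-loop corrections were first calculated for observables weighted with $\vec q_\perp$ \cite{VY,CMZ}, whose virtual part is just the quark form factor. The closest earlier work is that of Zhang \cite{Zh}, who obtained the one-loop correction to the unweighted asymmetry in the channel $\bar q\otimes T_F$. Three further channels enter at the same order: a gluon from $h_B$, three gluons from $h_A$, and the correction to $h_1\otimes E$. The last one corrects a term which is already present in Eq.(\ref{LO}). To our knowledge none of the three has been calculated for $A_N$. We calculate them here, and we derive the known channel along with them so that the whole correction is given in one scheme. As in the works cited, we take massless quarks and use collinear twist-3 factorization. We verify the cancellation of divergences at this order, but do not prove factorization to all orders.

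We begin with the matrix elements. We use light-cone coordinates with $n^\mu=(0,1,0,0)$, the covariant derivative $\p^\mu+ig_sG^\mu$, and $d=4-2\ep$ dimensions. Transverse indices $i,j,k,l$ take $N=d-2$ values and are summed with the Euclidean metric. The vector $\tilde s$ is $\vec s_\perp$ rotated to the $y$-axis. Gauge links are suppressed. With
\begin{equation}
\int_{xx'}\equiv g_s\int\frac{d\lambda_1d\lambda_2}{4\pi}\,e^{-i\lambda_1xP_A^+-i\lambda_2(x'-x)P_A^+}
\end{equation}
we define for $h_A$
\begin{align}
\tilde s^k\,T(x,x')&=-\int_{xx'}\langle\bar\psi(\lambda_1n)\gamma^+\gamma^k\gamma^lG^{+l}(\lambda_2n)\psi(0)\rangle,
\nonumber\\
T^{ijl}(x)&=\frac{2}{P_A^+}\int_{xx}\langle{\rm Tr}\,G^{+i}(\lambda_1n)G^{+l}(\lambda_2n)G^{+j}(0)\rangle+(i\leftrightarrow j)
\nonumber\\
&=\frac{\delta^{ij}\tilde s^l}{N}\,T_G(x)+\Big(\frac{\delta^{il}\tilde s^j+\delta^{jl}\tilde s^i}{2}-\frac{\delta^{ij}\tilde s^l}{N}\Big)T_L(x).
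\label{def}
\end{align}
We write $T=T_F+T_\Delta$ and $\tilde T=T_F-T_\Delta$. The part $T_F$, obtained with $-\gamma^k\gamma^l\to\delta^{kl}$, is the usual Qiu-Sterman function. It is symmetric in $x,x'$ and $T_\Delta$ is antisymmetric, so that $\tilde T(x,x')=T(x',x)$. These definitions contain no $\gamma_5$. Our $\overline{\rm MS}$ scheme refers to them, with all indices contracted in $N$ dimensions.

The function $E$ is the chirality-odd function $T_F^{(\sigma)}$ of $h_B$ in the conventions of \cite{MZ2}. We only need that it is real and symmetric, and that the matrix element of $\bar\psi\sigma^{-k}G^{-l}\psi$ is proportional to $\delta^{kl}E$. Its normalization is common to the tree term and the correction. Flavor sums will run over quarks and antiquarks, with
\begin{equation}
e_{\bar q}=-e_q,\quad T^{\bar q}(x,x')=T^q(-x,-x'),\quad E^{\bar q}(y,y')=E^q(-y,-y').
\end{equation}
We set $T^q_{G,L}(x)=T_{G,L}(x)$ for a quark and $T^{\bar q}_{G,L}(x)=-T_{G,L}(-x)$ for an antiquark.

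In every contribution one hadron supplies a single parton through a twist-2 distribution. We call it the fast parton. The other hadron moves along a light-like vector $p$ and acts as a background field. We describe the fast parton with light-front wave functions \cite{LB} in the gauge $p\cdot G=0$, as in the dipole picture of Drell-Yan processes \cite{Dip}. We set $Q=1$ and write the amplitudes for a fast quark. Those for an antiquark follow by charge conjugation. A background parton with fraction $x'$ adds $x'/x$ to the invariant mass squared of the fast system, where $xyS=Q^2$. For chirality-odd terms $x$ and $y$ exchange their roles.

Let $\chi$ and $\eta$ be the two-component spinors of the fast quark and of the background quark field. They are acted on by Hermitian matrices with $\{\sigma^i,\sigma^j\}=2\delta^{ij}$, where $\sigma^i\sigma^j$ represents $-\gamma^i\gamma^j$. A quark line with light-cone fractions $\ell,\ell'$ couples to a boson of polarization $j$ through
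\begin{equation}
\sqrt{\ell\ell'}\,\chi'^\dagger\big[(v_0-v')\cdot\sigma\,\sigma^j+\sigma^j\,(v_0-v)\cdot\sigma\big]\chi .
\end{equation}
Here $v$, $v'$ and $v_0$ are the transverse momenta per unit fraction of the two quarks and of the boson. The photon polarization $\al$ is either transverse, with $p\cdot\varepsilon^i=0$, or longitudinal, with $\varepsilon_L=q-p/(p\cdot q)$. We put $\sigma^L=0$.

Give the first daughter of a splitting the fraction $b$ and the transverse momentum $r$, and write $\bb=1-b$. The wave functions for $q\to qg$, $q\to\gamma^*q$ and $g\to\bar qq$ are then $\Psi^j/\sqrt{\bb}$, $V^\al/\sqrt b$ and $\Pi^j$, with
\begin{gather}
\Psi^j=\frac{\Gamma^j_b}{r^2},\qquad V^i=-\frac{\Gamma^i_{\bb}}{D},\qquad V^L=\frac{2\bb}{D},\qquad
\Pi^j=\frac{b\,r\!\cdot\!\sigma\,\sigma^j-\bb\,\sigma^j\,r\!\cdot\!\sigma}{r^2},
\nonumber\\
\Gamma^j_b=r\!\cdot\!\sigma\,\sigma^j+b\,\sigma^j\,r\!\cdot\!\sigma,\qquad D=r^2+\bb .
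\label{wf}
\end{gather}

The background acts in two ways. First, its quark field converts a quark of fraction $\ell$ into a boson of the same momentum, with the amplitude $-i\eta^\dagger\sigma^j\chi/\sqrt\ell$. The inverse conversion is $-i\chi^\dagger\sigma^j\eta/\sqrt\ell$. Instantaneous quark exchange does not contribute next to a conversion, because $\gamma\cdot p$ annihilates the background spinor. Second, in the Fock-Schwinger gauge around the path of the fast parton, the background gluon is a uniform transverse color force $F^{m,l}$. It couples as $-\sum_nt^m_n\,\vec x_n\cdot\vec F^m$ to partons at positions $\vec x_n$. The only other twist-3 field is the transverse covariant derivative $D_\perp\eta$.

An interaction ${\mathcal O}$ acting on a parton with wave function $\psi$ produces the outgoing wave ${\mathcal O}\psi-\psi{\mathcal O}$. The first term acts on the daughters and the second on the parent. The force shifts momenta, and hence produces the wave
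\begin{equation}
F^{m,l}\,(b\,C_2^m-\bb\,C_1^m)\,\p_l\psi,\qquad \p_l=\p/\p r^l,
\label{wave}
\end{equation}
where $C_n^m$ is the color matrix of $\psi$ with the charge of daughter $n$ inserted. Up to color and a common factor $1/\sqrt{b\bb}$, the three tree amplitudes are therefore
\begin{align}
q\bar q\to\gamma^*g:&\quad -i\,\eta^\dagger\cA^{\al j}\chi, & \cA^{\al j}&=\sigma^\al\Psi^j+\sigma^jV^\al,
\nonumber\\
gq\to\gamma^*q:&\quad -i\sqrt{\bb}\,\chi^\dagger\cB^{\al j}\eta, & \cB^{\al j}&=\Pi^j\sigma^\al-V^\al\sigma^j,
\nonumber\\
qg\to\gamma^*q:&\quad \sqrt{\bb}\,b\,F^l\chi^\dagger\p_lV^\al\chi .
\label{amp}
\end{align}
We trade $r^2$ for $\zeta=\bb/D$ and introduce
\begin{equation}
\bz=1-\zeta,\quad r^2=\frac{\bb\bz}{\zeta},\quad a=1-b\bz,\quad
x_1=\frac xb,\quad x_2=\frac{x}{b\zeta},\quad x_3=x_2-x_1 .
\end{equation}
The background parton in Eq.(\ref{amp}) has the fraction $x_2$. The phase space is
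\begin{equation}
\frac{g_s^2\,db\,d^Nr}{2b\bb(2\pi)^{N+1}}=\frac{\al_s}{2\pi}S_\ep\,\frac{db\,d\zeta\,(r^2)^{1-\ep}}{2b\bb\zeta\bz},\qquad
S_\ep=\frac{(4\pi\mu^2/Q^2)^\ep}{\Gamma(1-\ep)},
\label{ps}
\end{equation}
with an average over the direction $\hat r$ understood.

In the photon rest frame $\varepsilon_L$ points opposite to $p$. The Collins-Soper axes are rotated from $(\varepsilon_L,\varepsilon^i)$ by the angle $\beta$ with $\tan\beta=r$:
\begin{equation}
Z=c\,\varepsilon_L-\sb\hat r,\quad X^k=\varepsilon^k+\hat r^k\big[\sb\varepsilon_L-(1-c)\hat r\big],\quad
c=\cos\beta=\sqrt{\zeta/a},\quad \sb=\sin\beta .
\label{axes}
\end{equation}
For a real symmetric photon density matrix $\rho$, the lepton distribution is ${\rm tr}\rho-\hat\ell\cdot\rho\cdot\hat\ell$. Its $\sin2\theta$ term is selected by the weight $w^k_{\al\al'}=(Z_\al X^k_{\al'}+Z_{\al'}X^k_\al)/2$. For small $r$ one has $w^k\rho\simeq\rho^{Lk}-r^i\rho^{ik}$. We also weight events with a smooth function $\Theta(Y)$ of the rapidity of the pair. With $Y_0=\frac12\ln(x/y)$, the rapidity is $Y_0-\ln(bc)$ for chirality-even terms and $Y_0+\ln(bc)$ for chirality-odd terms.

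By parity and time reversal, the spin-dependent part of $\rho$ needs an absorptive part of the hard amplitude \cite{QS}. At tree level it comes from an on-shell state between two background fields in the same amplitude. The replacement $1/(\omega+i0)\to-i\pi\delta(\omega)$ gives one half of the product of the two on-shell transitions. We absorb this half by writing $\kappa=F/2$. Transitions which act only on the unobserved final parton cancel between the cuts by unitarity, as in \cite{JQVY,KK}.

The result is proportional to one transverse vector, which we remove by contraction with the index $k$ of the weight. The product $\eta^\dagger M_1\chi\,\chi^\dagger M_2\eta\,\kappa^l$ then becomes, up to a common factor,
\begin{equation}
\langle M_1|M_2\rangle=
\begin{cases}
\big\langle\big(\delta^{lk}T_F+\frac{[\sigma^l,\sigma^k]}{2(N-1)}T_\Delta\big)M_1M_2\big\rangle & \text{(chirality-even)},\\[4pt]
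\frac EN\,\langle\sigma^lM_1\sigma^kM_2\rangle & \text{(chirality-odd)}.
\end{cases}
\label{br}
\end{equation}
Here $\langle\cdots\rangle$ is the trace normalized to $\langle1\rangle=1$. The first argument of $T$ or $E$ is the fraction absorbed by $\eta^\dagger$, and the second is the fraction emitted by $\eta$.

If the on-shell state is the incoming parton itself, the force only deflects it by $\kappa$. This is the master formula for soft-gluon poles \cite{KT,KY}. Our polarization basis is invariant under transverse boosts, so the deflection replaces $r$ by $r-b\kappa$ in $\rho$. After an integration by parts it acts on the weight as $b\,\kappa^l\p_l$. At leading order this gives
\begin{equation}
\p_lw^k_{\al\al'}\langle\sigma^\al|\sigma^{\al'}\rangle=-NT_F(x,x)\quad{\rm or}\quad-NE(y,y).
\label{born}
\end{equation}
For example, Eq.(\ref{def}) gives an antiquark the mean deflection $\kappa=\tilde sT_F/2q(x)$. This tilts the distribution $1+\cos^2\theta$ by the angle $\kappa/Q$ and reproduces the first term of Eq.(\ref{LO}). We normalize every correction to Eq.(\ref{born}), and omit the factor $\al_sS_\ep/2\pi$. By Eq.(\ref{ps}), a real contribution with weighted trace $I$ then adds to $T_F\Theta$ or $E\Theta$ the amount
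\begin{equation}
\int_0^1\!db\int_0^1\!d\zeta\;\frac{\zeta^\ep\,R(b,\zeta)}{(\bb\bz)^{1+\ep}},\qquad R=-\frac{r^2I}{2Nb\zeta}.
\label{R}
\end{equation}

The one-loop contributions fall into three classes. Class (a) has no parton in the final state. Class (b) has one final parton and a soft-gluon pole. Class (c) has one final parton and a hard pole or a soft-quark pole.

We start with Class (a). It needs a fast quark, since the amplitude $gg\to\gamma^*$ vanishes. For two transverse photons the weight vanishes at $r=0$, so only the deflection contributes. Its correction is the squared quark form factor \cite{MZ2}, which multiplies the tree result by
\begin{equation}
C_F\Big(-\frac2{\ep^2}-\frac3\ep-8+\pi^2\Big).
\label{ff}
\end{equation}
The longitudinal amplitude starts at twist 3. Its term with $D_\perp\eta$ is fixed by Lorentz invariance to carry the same form factor. The phase of this term cancels in the interference with the transverse amplitude, and it does not contribute.

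It remains to calculate the term with $F$. The fast quark splits into a quark of fraction $\tau$ and a gluon. The background converts the gluon into an antiquark, and the pair annihilates with the vertex $2$. The force supplies the fraction $\xi x$ and acts either before or after the conversion. A force on the center of mass multiplies the vanishing twist-2 longitudinal amplitude. The graphs with a closed quark loop cancel by Furry's theorem.

With $M^2=r^2/(\tau\bar\tau)$ and $\bar\tau=1-\tau$, the two orderings add to the tree vertex $\eta^\dagger\sigma^\al\chi$ the longitudinal term $-2i(\al_sS_\ep/4\pi)\int(d\xi/2\pi)K(\xi)F^l\eta^\dagger\sigma^l\chi$. Here
\begin{align}
\sigma^lK=-\int_0^1\frac{d\tau}{\bar\tau}\int\frac{dr^2\,(r^2)^{-\ep}}{1-M^2}\,\sigma^j\bigg[
\frac{\tau C_F+\frac1{2N_c}}{\xi-M^2}\,\p_l\frac{\Gamma^j_\tau}{r^2}
+\frac1{2N_c}\,\p_l\frac{\Gamma_\tau^j}{r^2(1-\xi-M^2)}\bigg],
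\end{align}
with $+i0$ in each energy denominator. We use $\sigma^j\Gamma^j_\tau=(2-N\bar\tau)\,r\cdot\sigma$ and integrate by parts in $r$. The remaining integrals follow from
\begin{equation}
\int_0^\infty\frac{dm\;m^{-\ep}}{(m+m_1)(m+m_2)}=\Gamma(\ep)\Gamma(1-\ep)\,\frac{m_2^{-\ep}-m_1^{-\ep}}{m_1-m_2}.
\end{equation}
With $-i0$ understood in each base, the result is
\begin{align}
\frac{\xi K}{\Gamma(1+\ep)\Gamma(1-\ep)}&=K_1\frac{(-\xi)^{-\ep}-\xi(-1)^{-\ep}}{1-\xi}
+K_2\Big[\frac{(\xi-1)^{-\ep}-(-1)^{-\ep}}{\ep\,\xi}-(-1)^{-\ep}\Big],
\nonumber\\
K_1&=\int_0^1d\tau\,\frac{N-2/\bar\tau}{(1-\ep)(\tau\bar\tau)^{\ep}}\Big(\tau C_F+\frac1{2N_c}\Big)=\frac{N_c}\ep+2N_c+C_F+{\mathcal O}(\ep),
\nonumber\\
K_2&=\int_0^1d\tau\,\frac{N-2/\bar\tau}{(1-\ep)(\tau\bar\tau)^{\ep}}\,\frac1{2N_c}=\frac1{N_c}\Big(\frac1\ep+2\Big)+{\mathcal O}(\ep).
\label{K}
\end{align}

The interference with the tree amplitude involves $\langle\sigma^l|\sigma^k\rangle=NT(x,x-\xi x)$, or $NE$ in the chirality-odd case. The correction is thus $-\int d\xi\,T(x,x-\xi x)\,\Im K/\pi$, where
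\begin{equation}
\frac{\Im K}{\pi}=\ep K_1\frac{\theta(\xi)\xi^{-1-\ep}-1}{1-\xi}
+K_2\Big[\frac{\theta(1-\xi)(1-\xi)^{-\ep}-1}{\xi^2}-\frac\ep\xi\Big].
\end{equation}
We expand in $\ep$, put $\xi=1/\zeta$ in the pole from $\xi>1$, and add Eq.(\ref{ff}). Class (a) is then $\Theta(Y_0)$ times
\begin{equation}
\Big(-\frac{2C_F}{\ep^2}+\frac{N_c-3C_F}{\ep}\Big)T(x,x)+\frac1{N_c\ep}\int_0^1d\zeta\;T(x,x-x/\zeta)+{\mathcal V}[T],
\label{virt}
\end{equation}
with the finite part
\begin{align}
{\mathcal V}[T]={}&\big[C_F(\pi^2-7)+2N_c\big]T(x,x)-N_c\int_0^\infty\frac{d\xi}\xi\big[T(x,x-\xi x)-\theta(1-\xi)T(x,x)\big]
\nonumber\\
&+\int_{-\infty}^\infty d\xi\,\Big[\frac{N_c\,\theta(-\xi)}{1-\xi}+\frac{\xi+\theta(1-\xi)\ln(1-\xi)+2\theta(\xi-1)}{N_c\,\xi^2}\Big]T(x,x-\xi x).
\label{V}
\end{align}
The chirality-odd result is the same with $T\to E$ and $x\to y$.

For the real contributions we first evaluate the traces at $N=2$, and restore the needed terms of order $\ep$ afterwards. We take $r$ along the $1$-axis and identify $\sigma^1\sigma^2$ with $i$. Even products of $\sigma$'s are then complex numbers, and $\sigma^j=\sigma^1e_j$ with $e_j=(1,i)$. Before taking derivatives we regard $r$ as the complex number $r^1+ir^2$, so that $e_l^*\p_l=2\p/\p r$. Eqs.(\ref{wf}) and (\ref{amp}) become
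\begin{gather}
\Psi^j=\frac{e_j}r+\frac{be_j^*}{r^*},\qquad \Pi^j=\frac{be_j}r-\frac{\bb e_j^*}{r^*},\qquad
e_l^*\p_lV=-\frac{2h^*}D,\qquad e_l\p_lV=-\frac{2af}D,
\nonumber\\
\cA^{j}=\sigma^1\,\frac{a\,e_jf+b\,e_j^*e}{r},\qquad \cB^{j}=\sigma^1\,\frac{b\,e_j^*e-e_jh}{r}.
\label{hel}
\end{gather}
The photon index is now carried by three null vectors: $e=\varepsilon^1+i\varepsilon^2$, $f=(e+rV)/a$ and $h=\bb e+rV^*$. Their components along $(Z,X^1,X^2)$ are
\begin{equation}
e=(-\sb,c,i),\quad f=(\sb,c,i),\quad h=\big((a+b)\sb,\,(a-b)c,\,i(2-a-b)\big).
\end{equation}
For $M_1=\sigma^1m_1$ and $M_2=(\sigma^1m_2)^\dagger$, the two cases of Eq.(\ref{br}) read
\begin{equation}
\tfrac12\Re\big[(Te_l^*e_k+\tilde Te_le_k^*)\,m_1^*m_2\big],\qquad \tfrac12E\,\Re\big[e_l^*e_k^*\,m_1m_2\big].
\label{br2}
\end{equation}

Class (b) consists of the three processes in Eq.(\ref{amp}) with the fast parton deflected. All matrix elements are diagonal and taken at $x_2$. The weighted traces are
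\begin{align}
I_q&=-\frac b{2N_c}\,\p_l(\Theta w^k_{\al\al'})\,\langle\cA^{\al j}|\cA^{\al'j\dagger}\rangle,
\nonumber\\
I_g&=\frac{N_cb\bb}{2NC_F}\,\p_l(\Theta w^k_{\al\al'})\,\langle\cB^{\al'j\dagger}|\cB^{\al j}\rangle,
\nonumber\\
I_G&=\frac{\bb b^3}x\,\p_l(\Theta w^k_{\al\al'})\,\langle\p_iV^\al\p_jV^{\al'\dagger}\rangle\,\frac{\p T^{ijl}}{\p\tilde s^k}.
\end{align}
In $I_q$ the color factor comes from $t^{m'}t^mt^{m'}=-t^m/2N_c$. For a fast gluon it is $-N_c/2$. In that case the spin and color averages give $1/(NC_F)$ relative to a quark, and the reversed order of $\eta$ and $\eta^\dagger$ gives a minus sign.

In $I_G$ the product $F^iF^j$ is normalized by the twist-2 process, where it equals $x_2f_g^{ij}(x_2)/x$. Here $f_g^{ij}$ is the gluon density matrix, and this normalization gives the standard $g\to q\bar q$ splitting as $b\to1$. The deflection replaces $x_2f_g^{ij}$ by $T^{ijl}$, just as it replaces $q(x)$ by $\tilde s^lT_F$.

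Differentiating Eq.(\ref{axes}) gives, in Collins-Soper components,
\begin{align}
(\p_1w^1)\rho&=c^2(\rho_{ZZ}-\rho_{11}), & (\p_2w^2)\rho&=c(\rho_{ZZ}-\rho_{22})+\frac{1-c}r\rho_{Z1},
\nonumber\\
(\p_1w^2)\rho&=-c^2\rho_{12}, & (\p_2w^1)\rho&=-c\rho_{12}-\frac{1-c}r\rho_{Z2}.
\label{dw}
\end{align}
For chirality-even terms one also has $\p_1\Theta=c\sb\Theta'$. For $u=e,f,h$ it follows that $\p_k(\Theta w^k)\,\Re(uu^*)=-2c^2S_u$, with
\begin{align}
S_e&=c^2\Theta+\tfrac12\sb^2\Theta',\qquad S_f=(c^2+c-1)\Theta-\tfrac12\sb^2\Theta',
\nonumber\\
S_h&=\big[c^2(a^2+b^2)+ac(a-b)-a(a+b)\big]\Theta-\tfrac12\sb^2(a^2-b^2)\Theta' .
\label{S}
\end{align}
The chirality-even traces in $I_q$ and $I_g$ are $2\delta^{lk}T_F/r^2$ times $\Re(a^2ff^*+b^2ee^*)$ and $\Re(b^2ee^*+hh^*)$, respectively.

The chirality-odd trace is $abE\,\Re[e_l^*e_k^*(ef+fe)]/r^2$. It has no $Z1$ or $Z2$ component, so $\Theta'$ drops out. Its contraction with Eq.(\ref{dw}) is $-4b\zeta(1+c)E/r^2$.

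Finally let $\Omega_{ij}=D^2\langle\p_iV\p_jV^\dagger\rangle$, symmetrized in the photon indices. Then
\begin{equation}
\frac{\Omega_{11}+\Omega_{22}}2=\Re(hh^*+a^2ff^*),\qquad \frac{\Omega_{11}-\Omega_{22}}2+i\Omega_{12}=a(hf+fh).
\label{Om}
\end{equation}
The first combination multiplies $T_G$. The second multiplies $T_L$, and its contraction with the differentiated weight is $-2S_L$, where
\begin{equation}
S_L=ac\Big\{\big[3-2bc-c^2(2a+2b-1)+2ac^3\big]\Theta-\sb^2(1+ac)\Theta'\Big\}.
\label{SL}
\end{equation}

In Class (c) we must list the on-shell states which can lead to $\gamma^*$ plus one parton.
\begin{enumerate}
\item The force turns the fast quark into $qg$, and the quark is converted into the photon.
\item The fast quark emits a gluon, which is converted into the final quark. The original quark is then converted into the photon.
\item The fast quark is converted into a gluon, which produces an on-shell $\bar qq$ pair. The antiquark is converted into the photon.
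\item The fast quark is converted into an on-shell gluon, which undergoes $gq\to\gamma^*q$.
\item The fast quark emits a gluon, which is converted into a quark or antiquark of any flavor $q'$. That parton is converted into the photon.
\item The force turns a fast gluon into $\bar qq$, and the antiquark is converted into the photon.
\item A fast gluon is converted into an on-shell quark, which undergoes $qg\to\gamma^*q$.
\end{enumerate}
Cases 4 and 7 are the soft-quark poles. Case 1 interferes with $q\bar q\to\gamma^*g$, cases 2--5 with $qg\to\gamma^*q$, and cases 6 and 7 with $gq\to\gamma^*q$. Three background gluons give nothing here, because the second transition always needs a conversion, or else follows one.

We write $\{M_1|M_2\}=2w^k_{\al\al'}\langle M_1|M_2\rangle$, where the factor $2$ accounts for the conjugated diagrams. Leaving out $\Theta$, and listing the arguments of the matrix elements on the right, we have
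\begin{align}
I_1&=-\Big(C_F+\frac b{2N_c}\Big)\{\sigma^\al\p_l\Psi^j|\cA^{\al'j\dagger}\}, &&(x_1,x_2),
\nonumber\\
I_2&=\frac b{2N_c}\{\sigma^\al\Psi^j|\p_lV^{\al'\dagger}\sigma^j\}, &&(x_1,-x_3),
\nonumber\\
I_3&=-\frac{b\bb}{2N_c}\{\sigma^j|\p_lV^{\al'\dagger}\Pi^j\sigma^\al\}, &&(x_3,-x_1),
\nonumber\\
I_4&=\frac{b\bb}{2N_c}\{\sigma^j|\p_lV^{\al'\dagger}\cB^{\al j}\},\qquad I_7=\frac{I_4}{NC_F}, &&(0,-x_2),
\nonumber\\
I_5&=-\frac{\bb}{r^2}\{\sigma^\al\sigma^j|\langle\p_lV^{\al'\dagger}\Gamma^j_{\bb}\rangle\}, &&(x_1,-x_3),
\nonumber\\
I_6&=-\frac{\bb}{NC_F}\Big(C_F-\frac{bN_c}2\Big)\{\cB^{\al'j\dagger}|\p_l\Pi^j\sigma^\al\}, &&(x_2,x_1).
\label{I}
\end{align}
The color factors of $I_1$ and $I_6$ follow from Eq.(\ref{wave}). In $I_{2,3,4}$ the color factor $-1/2N_c$ is multiplied by $(-i)^2$ from the two conversions. The extra sign of $I_3$ is that of the term $-\psi{\mathcal O}$. In $I_5$ the color factor is $1/2$ and the closed background line gives $-2$. Its other signs come from $(-i)^2$ and from the reversed momentum in the wave function. This term carries the charges $e_qe_{q'}$. The trace in $I_7$ is the Hermitian conjugate of that in $I_4$. Cases 5--7 have no chirality-odd part.

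By Eq.(\ref{br2}) all these traces reduce to the symmetric form $[u,v]=u_Z(v_1-iv_2)+v_Z(u_1-iu_2)$. The values of $\{\cdots\}$ in Eq.(\ref{I}) are
\begin{equation}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|l|l}
 & \text{chirality-even} & \text{chirality-odd}\\ \hline
1 & -\frac2{r^3}\big(b^2[e,e^*]\,T+a[e^*,f]\,\tilde T\big) & -\frac{2b}{r^3}[e,e]\,E\\
2 & -\frac2{rD}\big([e,h]\,T+a[e^*,f]\,\tilde T\big) & -\frac{2b}{rD}[e,h^*]\,E\\
3 & \frac{2\bb}{rD}[e^*,h]\,T & -\frac{2b}{rD}[e,h^*]\,E\\
4 & \frac2{rD}\big([h,h^*]\,T+a[f,h]\,\tilde T\big) & -\frac{2b}{rD}[e,h^*]\,E\\
5 & -\frac rD\big([e,h]\,T+(a[e^*,f]+\bb[e^*,h])\,\tilde T\big) & \\
6 & -\frac2{r^3}\big(\bb[e^*,h]\,T+b^2[e,e^*]\,\tilde T\big) &
\end{array}
\end{equation}
We have used $[e,f]=0$. In units of $2\sb$ the other entries are
\begin{gather}
[e,e]=-(1+c),\quad [e,e^*]=-c,\quad [e^*,f]=-1,\quad [e,h]=b(c+\zeta),
\nonumber\\
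[e,h^*]=1+bc,\quad [e^*,h]=bc-1,\quad [f,h]=1+ac,\quad [h,h^*]=c(a^2-b^2).
\end{gather}

We now insert Classes (b) and (c) into Eq.(\ref{R}). The subscripts $q$, $g$, $G$, $s$ and $\sigma$ denote the antiquark, gluon, three-gluon, $e_qe_{q'}$ and chirality-odd channels. At $\ep=0$ we find
\begin{align}
R_q={}&-\frac{a^2S_f+b^2S_e}{2N_ca}\,T(x_2,x_2)
+\Big(C_F+\frac b{2N_c}\Big)\frac{c\,\Theta}{b\zeta}\big[b^2c\,T(x_1,x_2)+a\,T(x_2,x_1)\big]
\nonumber\\
&+\frac{\bz c\,\Theta}{2N_c\zeta}\big[b(c+\zeta)T(x_1,-x_3)-a\,T(-x_3,x_1)-\bb^2(1-bc)T(x_3,-x_1)+\bb\,U\big],
\nonumber\\
R_g={}&\frac{\bb}{2C_F}\Big\{\frac{N_c(b^2S_e+S_h)}{2a}\,T(x_2,x_2)+\frac{\bz c\,\Theta}{2N_c\zeta}\,U
\nonumber\\
&\qquad+\Big(C_F-\frac{bN_c}2\Big)\frac{c\,\Theta}{b\zeta}\big[b^2c\,T(x_1,x_2)+\bb(1-bc)T(x_2,x_1)\big]\Big\},
\nonumber\\
R_G={}&\frac{\bz b^2}{2x}\big[c^2(S_h+a^2S_f)\,T_G(x_2)+S_L\,T_L(x_2)\big],
\nonumber\\
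R_s={}&-\frac{\bb\bz c\,\Theta}{2b\zeta}\big[b(c+\zeta)T^{q'}(x_1,-x_3)-\big(a+\bb(1-bc)\big)T^{q'}(-x_3,x_1)\big],
\nonumber\\
R_\sigma={}&\Theta\Big\{-\frac{b(1+c)}{2N_c}E(y_2,y_2)+\Big(C_F+\frac b{2N_c}\Big)\frac{c(1+c)}\zeta E(y_1,y_2)
\nonumber\\
&\qquad+\frac{\bz bc(1+bc)}{2N_c\zeta}\big[E(y_1,-y_3)-\bb\,E(y_3,-y_1)+\bb\,E(0,-y_2)\big]\Big\}.
\label{Rs}
\end{align}
Here $y_n=x_ny/x$, and the soft-quark poles appear through
\begin{equation}
U=c(b^2-a^2)\,T(0,-x_2)-a(1+ac)\,T(-x_2,0).
\end{equation}
The support of the matrix elements restricts the integrals to $x_2\le1$ or $y_2\le1$.

The integral in Eq.(\ref{R}) is singular only at $\zeta=1$ and at $b=1$, so the traces are needed for general $N$ only there. In both limits $r\to0$, and the weight reduces to $\rho^{Lk}-r^i\rho^{ik}$. We use $\sigma^j\sigma^i\sigma^j=(2-N)\sigma^i$ and $\p_l(r^l/r^2)=(N-2)/r^2$.

At $\zeta=1$ one has $\cA^{ij}\to\sigma^i\Psi^j$, $\cB^{ij}\to\Pi^j\sigma^i$ and $V^L\to2$. The quantity $-(r^2/N)\,\p_lw^k\langle\cdot|\cdot\rangle$ of Class (b) becomes $p_qT_F$, $p_\sigma E$ or $p_gT_F$, with
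\begin{equation}
p_q=(1+b)^2+(N-1)\bb^2,\quad p_\sigma=(1+b)^2+\nu\bb^2,\quad p_g=N-4b\bb,
\end{equation}
where $\nu=(N-1)(N-4)/N$. In $I_1$ and $I_6$ the part with two transverse photons is a derivative of the same trace, and gives $2/N$ times these values. The interference with $V^L$ adds a term proportional to $N-2$. In total $(r^2/N)\{\cdots\}$ equals
\begin{align}
I_1:&\quad\tfrac2N\big[p_q+(N-2)(2b+N\bb)\big]T_F,\qquad \tfrac2N\big[p_\sigma+(N-2)(1+b+\nu\bb)\big]E,
\nonumber\\
I_6:&\quad\tfrac2N\big[p_g+(N-2)(N-2b)\big]T_F .
\end{align}

At $b=1$ one has $\Psi^j\to2r^j/r^2$, $V^i\to-r\cdot\sigma\,\sigma^i/D$, $V^L\to2\zeta$ and $\cA^{ij}\to\Gamma^j_\zeta\sigma^i/r^2$. In $I_q$ this gives $p_q$ and $p_\sigma$ with $b$ replaced by $\zeta$. In $I_G$ it gives $\Omega_{ij}\to\delta_{ij}-4\zeta\bz\hat r_i\hat r_j$ for transverse photons, so that $T_L$ drops out. For $(r^2/N)\{\cdots\}$ we obtain
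\begin{align}
I_1:&\quad\tfrac4N\big[T+\zeta\tilde T+(N-2)\zeta T\big], && 4E,
\nonumber\\
I_2:&\quad-\tfrac4N\bz\big[T_F+(1+2\zeta)T_\Delta\big], && -4\bz E .
\end{align}
The other terms are regular. At $b=\zeta=1$ every $R$ is independent of $\ep$. In the chirality-odd channel there is no term linear in $\ep$ in either limit.

Expanding Eq.(\ref{R}) now gives
\begin{equation}
\frac{R(1,1)}{\ep^2}-\frac1\ep\int_0^1db\,\frac{R(b,1)}{\bb_+}-\frac1\ep\int_0^1d\zeta\,\frac{R(1,\zeta)}{\bz_+}+{\mathcal F}[R]+\Delta,
\label{exp}
\end{equation}
with $R$ from Eq.(\ref{Rs}), standard plus distributions on $[0,1]$, and
\begin{align}
{\mathcal F}[R]={}&\int_0^1\!db\int_0^1\!d\zeta\,\frac{R(b,\zeta)}{\bb_+\bz_+}+\int_0^1\!db\,\Big(\frac{\ln\bb}{\bb}\Big)_+R(b,1)
\nonumber\\
&+\int_0^1\!d\zeta\,\Big[\Big(\frac{\ln\bz}{\bz}\Big)_+-\frac{\ln\zeta}{\bz}\Big]R(1,\zeta).
\label{F}
\end{align}
The term $\Delta$ is the product of the single poles with the terms of order $\ep$ found above:
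\begin{align}
\Delta_q={}&\int_0^1db\,\Big[\frac{2C_F}b+\frac{1+b}{2N_c}\Big]T_F\Big(\frac xb,\frac xb\Big)\Theta(Y_0-\ln b)
\nonumber\\
&-\Theta(Y_0)\int_0^1\frac{d\zeta}{2\zeta}\Big\{\frac{\bz}{N_c}T_F\Big(\frac x\zeta,\frac x\zeta\Big)
+N_c\Big[T_F+\frac{1-3\zeta}{\bz}T_\Delta\Big]\Big(x,\frac x\zeta\Big)
\nonumber\\
&\qquad\qquad\qquad+\frac1{N_c}\big[T_F+(1+2\zeta)T_\Delta\big]\Big(x,x-\frac x\zeta\Big)\Big\},
\nonumber\\
\Delta_g={}&\int_0^1db\,\Big[\frac{1+2b-4b^2}{2b}-\frac{N_c(1-2b^2)}{4C_F}\Big]T_F\Big(\frac xb,\frac xb\Big)\Theta(Y_0-\ln b),
\nonumber\\
\Delta_G={}&\frac{\Theta(Y_0)}x\int_0^1d\zeta\,\zeta\bz\,T_G\Big(\frac x\zeta\Big),\qquad\Delta_s=\Delta_\sigma=0 .
\label{Delta}
\end{align}

We next show that the divergences factorize. Since $R_q(1,1)=2C_FT_F\Theta$ and $R_\sigma(1,1)=2C_FE\Theta$, the double poles of Eqs.(\ref{virt}) and (\ref{exp}) cancel. At $\zeta=1$, Eq.(\ref{Rs}) gives
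\begin{equation}
\frac{R_q}{\bb}=C_F\frac{1+b^2}{b\bb}\,T_F\Theta,\qquad \frac{R_g}{\bb}=\frac{b^2+\bb^2}{2b}\,T_F\Theta,\qquad \frac{R_\sigma}{\bb}=\frac{2C_F}{\bb}\,E\Theta .
\end{equation}
Together with the part $-3C_F/2\ep$ of the virtual pole, these are the DGLAP kernels of $\bar q$ and $h_1$ divided by $b$. The remaining poles are $-\Theta(Y_0)/\ep$ times
\begin{align}
{\mathcal P}_T={}&\Big(\frac32C_F-N_c\Big)T_F(x,x)+\int_0^1\frac{d\zeta}\zeta\bigg\{\frac{N_c}{2\bz_+}\big[(1+\zeta)T_F+\bz T_\Delta\big]\Big(x,\frac x\zeta\Big)
\nonumber\\
&-\frac{1+\zeta^2}{2N_c\bz_+}T_F\Big(\frac x\zeta,\frac x\zeta\Big)+\frac1{2N_c}\big[(1-2\zeta)T_F+T_\Delta\big]\Big(x,x-\frac x\zeta\Big)
+\frac{\zeta(\zeta^2+\bz^2)}{2x}T_G\Big(\frac x\zeta\Big)\bigg\},
\nonumber\\
{\mathcal P}_E={}&\Big(\frac32C_F-N_c\Big)E(y,y)+\int_0^1\frac{d\zeta}\zeta\bigg\{\frac1{\bz_+}\Big[N_cE\Big(y,\frac y\zeta\Big)-\frac\zeta{N_c}E\Big(\frac y\zeta,\frac y\zeta\Big)\Big]
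\nonumber\\
&+\frac{\bz}{N_c}E\Big(y,y-\frac y\zeta\Big)\bigg\}.
\label{P}
\end{align}
Multiplied by $\al_s/2\pi$, these are the known derivatives of $T_F(x,x)$ \cite{Evo} and of $E(y,y)$ \cite{MWZ} with respect to $\ln\mu^2$. The terms with a negative argument come out correctly only after the absorptive part of the loop in Eq.(\ref{virt}) is added to $I_2$. All poles are therefore removed by $\overline{\rm MS}$ renormalization of the matrix elements.

After this subtraction we arrive at the central result of this work:
\begin{align}
\int dY\,\Theta(Y)\frac{d\Delta\sigma}{dQ^2dYd\Omega}={}&-\frac{\al^2\sin2\theta\sin\phi}{8N_cQ^3}\int dxdy\,\delta(xyS-Q^2)
\nonumber\\
&\times\Big[H_0+\ln\frac{Q^2}{\mu^2}\,\frac{\p H_0}{\p\ln\mu^2}+\frac{\al_s}{2\pi}H_1+{\mathcal O}(\al_s^2)\Big],
\label{main}
\end{align}
where $\al$ is now the fine-structure constant and
\begin{align}
H_0={}&\sum_qe_q^2\big[\bar q(y)\,T_F^q(x,x)+h_1^q(x)\,E^{\bar q}(y,y)\big]\Theta(Y_0),
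\nonumber\\
H_1={}&\sum_qe_q^2\Big\{\bar q(y)\big({\mathcal V}[T^q]\Theta(Y_0)+{\mathcal F}[R_q]+\Delta_q\big)
+\bar q(y)\big({\mathcal F}[R_G]+\Delta_G\big)
\nonumber\\
&\qquad+f_g(y)\big({\mathcal F}[R_g]+\Delta_g\big)
+h_1^q(x)\big({\mathcal V}[E^{\bar q}]\Theta(Y_0)+{\mathcal F}[R_\sigma]\big)\Big\}
\nonumber\\
&+\sum_{q,q'}e_qe_{q'}\,\bar q(y)\,{\mathcal F}[R_s].
\label{H}
\end{align}
Here $f_g$ is the gluon distribution of $h_B$. The functions in $R_{q,g,G}$ and $\Delta_{q,g,G}$ have the flavor $q$, and those in $R_\sigma$ have the flavor $\bar q$. The ingredients are given in Eqs.(\ref{V}), (\ref{S}), (\ref{SL}), (\ref{Rs}), (\ref{F}) and (\ref{Delta}). For $\Theta=1$ and $\Theta'=0$, Eq.(\ref{main}) is the numerator of the asymmetry in Eq.(\ref{LO}) through order $\al_s$. The denominator is known to this order \cite{Mir}.

Besides the cancellation of poles, three parts of the calculation can be compared with existing results. The first is the loop. For $0<\xi<1$ and $L=\ln(-Q^2/\mu^2-i0)$, the $\overline{\rm MS}$ finite part of $S_\ep\xi K$ in Eq.(\ref{K}) is
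\begin{equation}
C_F(5-2L)-N_c\frac{\ln\xi}{1-\xi}+\frac{\ln(1-\xi)}{2N_c\,\xi}\big[2L+\ln(1-\xi)-4\big].
\end{equation}
This equals the coefficient of $\al_s/4\pi$ in the difference $C_2-C_1$ of the next-to-leading-power and leading-power current coefficients, calculated in a different way in \cite{VMS}.

Second, the traces of the two tensors in Eq.(\ref{Om}) are in the ratio $(\hat s^2+\hat u^2+2Q^2\hat t):2Q^2\hat t$, where $Q^2/\hat s=b\zeta$ and $\hat t/\hat s=a-1$. This is the ratio $\hat\sigma_1:(\hat\sigma_2-\hat\sigma_1)$ of the three-gluon hard factors found at fixed $\vec q_\perp$ in \cite{KY}. Third, the color factors of $I_1$ and $I_6$ and the relation $I_7=I_4/2C_F$ at $N=2$ agree with those found for weighted observables in \cite{CMZ}.

The first term of $H_1$ belongs to the channel of \cite{Zh}. That work defines $T_\Delta$ with a four-dimensional $\gamma_5$, and we have not compared our finite terms in this channel with it. Eq.(\ref{main}) does not rely on that comparison.

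In summary, we have calculated the SSA in the lepton angular distribution of Drell-Yan processes at order $\al_s$ in all partonic channels and as a function of rapidity. The gluon, three-gluon and chirality-odd coefficient functions are new. The chirality-odd correction has the same virtual part as the chirality-even one, and a short real part. The three-gluon channel involves, besides the function $T_G$ which mixes with $T_F$, a second function $T_L$ which the evolution equation does not show. With Eq.(\ref{main}), both terms of the leading-order asymmetry can be extracted from experiment at next-to-leading order.

\begin{thebibliography}{99}

\bibitem{ET} A.V. Efremov and O.V. Teryaev, Sov. J. Nucl. Phys. 36 (1982) 140; Phys. Lett. B150 (1985) 383.

\bibitem{QS} J.W. Qiu and G. Sterman, Phys. Rev. Lett. 67 (1991) 2264; Nucl. Phys. B378 (1992) 52.

\bibitem{CS} J.C. Collins and D.E. Soper, Phys. Rev. D16 (1977) 2219.

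\bibitem{Early} N. Hammon, O. Teryaev and A. Sch\"afer, Phys. Lett. B390 (1997) 409; D. Boer, P.J. Mulders and O.V. Teryaev, Phys. Rev. D57 (1998) 3057; D. Boer and J.W. Qiu, Phys. Rev. D65 (2002) 034008; I.V. Anikin and O.V. Teryaev, Phys. Lett. B690 (2010) 519.

\bibitem{ZM} J. Zhou and A. Metz, Phys. Rev. D86 (2012) 014001, arXiv:1011.5871.

\bibitem{MZ1} J.P. Ma and G.P. Zhang, JHEP 1211 (2012) 156, arXiv:1203.6415.

\bibitem{MZ2} J.P. Ma and G.P. Zhang, arXiv:1409.2938.

\bibitem{VY} W. Vogelsang and F. Yuan, Phys. Rev. D79 (2009) 094010, arXiv:0904.0410.

\bibitem{CMZ} A.P. Chen, J.P. Ma and G.P. Zhang, arXiv:1607.08676.

\bibitem{Zh} G.P. Zhang, arXiv:2509.11561.

\bibitem{LB} G.P. Lepage and S.J. Brodsky, Phys. Rev. D22 (1980) 2157.

\bibitem{Dip} B.Z. Kopeliovich, hep-ph/9609385; S.J. Brodsky, A. Hebecker and E. Quack, Phys. Rev. D55 (1997) 2584.

\bibitem{JQVY} X.D. Ji, J.W. Qiu, W. Vogelsang and F. Yuan, Phys. Rev. D73 (2006) 094017.

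\bibitem{KK} K. Kanazawa and Y. Koike, Phys. Lett. B701 (2011) 576, arXiv:1105.1036.

\bibitem{KT} Y. Koike and K. Tanaka, Phys. Lett. B646 (2007) 232, Erratum ibid. B668 (2008) 458; Phys. Rev. D76 (2007) 011502.

\bibitem{KY} Y. Koike and S. Yoshida, arXiv:1112.1161.

\bibitem{Evo} V.M. Braun, A.N. Manashov and B. Pirnay, Phys. Rev. D80 (2009) 114002; A. Sch\"afer and J. Zhou, Phys. Rev. D85 (2012) 117501; J.P. Ma and Q. Wang, Phys. Lett. B715 (2012) 157; Z.B. Kang and J.W. Qiu, Phys. Lett. B713 (2012) 273.

\bibitem{MWZ} J.P. Ma, Q. Wang and G.P. Zhang, arXiv:1210.1006, Eq.(21).

\bibitem{Mir} G. Altarelli, R.K. Ellis and G. Martinelli, Nucl. Phys. B157 (1979) 461; E. Mirkes, Nucl. Phys. B387 (1992) 3.

\bibitem{VMS} A. Vladimirov, V. Moos and I. Scimemi, arXiv:2109.09771.

\end{thebibliography}

\end{document}
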